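\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,a4}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\FF{{\mathbb F}}
\def\AA{{\cal A}}
\def\CC{{\cal C}}
\def\DD{{\cal D}}
\def\II{{\cal I}}
\def\OO{{\cal O}}
\def\QQ{{\cal Q}}
\def\VV{{\cal V}}
\def\XX{{\cal X}}
\def\gl{{\mathfrak g}}
\def\ep{\varepsilon}
\def\pD{{}^{\rm p}D}
\def\pH{{}^{\rm p}H}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}
\newenvironment{proof}{\begin{trivlist}\item[\hskip\labelsep{\bf Proof.}]}{\hfill$\Box$\end{trivlist}}
\newenvironment{lproof}[1]{\begin{trivlist}\item[\hskip\labelsep{\bf Proof (#1).}]}{\hfill$\Box$\end{trivlist}}

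\begin{document}
\renewcommand{\labelenumi}{(\roman{enumi})}
\title{Excellent Unfoldings of Singularities of Arbitrary Corank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Houston conjectured that a family of corank $1$ multi-germs with constant image Milnor number is excellent in Gaffney's sense. For maps from $\C^n$ to $\C^{n+1}$ this was proved by Gim\'enez Conejero and Nu\~no-Ballesteros. We remove the corank hypothesis in the whole of Mather's nice dimensions, $n\le14$: every origin-preserving unfolding of an unstable finitely determined multi-germ with constant image Milnor number is excellent. The range is optimal, since the statement fails for every $n\ge15$. In place of the complete intersections available in corank $1$, the proof uses equivariant perverse sheaves on the space of finite algebras.
\end{abstract}

\section{Introduction}

Gaffney's criteria for Whitney equisingularity of a family of mappings \cite{polar} apply to {\em excellent} unfoldings (Definition~\ref{excdef}). These are the unfoldings in which no extra branch passes through the origin, and no unstable or $0$-stable point splits away from it.

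Houston \cite{houston} showed that for corank $1$ multi-germs $(\C^n,S)\to(\C^p,0)$, $n<p$, constancy of the image Milnor number $\mu_I$ gives excellence, provided that the germ has a one-parameter stable unfolding and two further invariants are constant. He conjectured that the provisos are unnecessary. Gim\'enez Conejero and Nu\~no-Ballesteros \cite{gn1} proved this for $p=n+1$. For larger $p$, Gim\'enez Conejero \cite{gc} disproved the conjecture and proved a corrected form. These arguments need corank $1$, where the multiple point spaces are complete intersections. In higher corank, \cite{houston} has results for $p=2n-1$ and $p=2n$, and the weak Mond conjecture \cite{gn2} controls the unstable points for $p=n+1$, but not the $0$-stable ones.

Our main result, Theorem~\ref{main}, is that {\em for $p=n+1$ and $n\le14$, a $\mu_I$-constant unfolding of an unstable finitely $\AA$-determined multi-germ of any corank is excellent}. These are all the dimensions in which every such germ has a stabilisation.

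Section~\ref{fibres} collects facts about the fibres of a stable unfolding. In Section~\ref{mps} we use multiple point spaces to show that, when $\mu_I$ is constant, certain cohomology classes living away from the origin extend over the whole parameter space. Section~\ref{algebras} shows that this applies to essentially every equivariant perverse sheaf on the space of algebras. In Section~\ref{zerostables} we deduce that a $0$-stable point which left the origin would be fixed by all monodromy and could degenerate only in very restricted ways, and we exclude these. The use of monodromy to forbid splitting is modelled on the case of functions \cite{gab}. Section~\ref{unfoldings} completes the proof and gives counterexamples for all $n\ge15$. We end with some remarks on the hypotheses.

We refer to \cite{mn} for singularities of mappings, \cite{sch} for constructible sheaves and \cite{htt} for $\DD$-modules.

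\section{Fibres of a stable unfolding}
\label{fibres}

Until Proposition~\ref{sharp} we assume $p=n+1\le15$. Let $f:(\C^n,S)\to(\C^p,0)$ be finitely $\AA$-determined, and let $f_t$ be an origin-preserving unfolding, that is, $f_t(S)=0$. Enlarge it to $f_u=f_t+\phi$, where $u=(t,\phi)\in\C^r$ and $\phi$ runs over the polynomial maps up to some large degree. This unfolding $F$ is stable. Its target is $\C^N$, with $N=p+r$ and projection $\pi:\C^N\to\C^r$.

For $\zeta=(Y,u)\in\C^N$ put $h_\zeta=f_u-Y$. Let $V(\zeta)$ be its zero scheme and $Q_\zeta$ the algebra of $V(\zeta)$. The {\em length} of $\zeta$ is $\dim Q_\zeta$. By polynomial interpolation, conditions on the jets of $h_\zeta$ at its zeros have the expected codimension, and
\[
\II=\{(\xi,\zeta)\in\Hilb^k(\C^n)\times\C^N \mid \xi\subseteq V(\zeta)\}
\]
is smooth over $\Hilb^k(\C^n)$ for all the lengths $k$ that occur.

By Mather's theory, $Z_Q=\{\zeta\mid Q_\zeta\cong Q\}$ is a manifold along which $F$ is trivial. Its normal space is $T^1={\rm coker}(dh_\zeta:Q^n\to Q^p)$, of dimension
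\[
\tau(Q)=\dim Q+\dim\Der Q .
\]
The map $f_u$ is stable at $Y$ if and only if $\C^p\times u$ is transverse to $Z_Q$ at $\zeta$. It is {\em $0$-stable} there if in addition $\tau(Q)=p$.

At a zero of corank $c$ we reduce $h_\zeta$ to a germ $(\C^c,0)\to(\C^{c+1},0)$ without linear part. Codimensions are always counted in the target $\C^N$. The local algebras with $\tau\le15$ are those of the following list which satisfy this bound \cite{mather}. We call them {\em nice}.
\begin{center}
\begin{tabular}{llcc}
 & ideal & length & $\tau$\\ \hline
$A_j$ & $(x^{j+1})$ & $j+1$ & $2j+1$\\
$I_{a,b}$ & $(xy,x^a+y^b)$ & $a+b$ & $2(a+b)$\\
$III_{a,b}$ & $(xy,x^a,y^b)$ & $a+b-1$ & $2(a+b)-1$\\
$E_1$ & $(x^2,xy^2,y^3)$ & 5 & 12\\
$E_2$ & $(x^2,y^3)$ & 6 & 13\\
$E_3$ & $(x^2+y^3,xy^2,y^4)$ & 6 & 14\\
$E_4$ & $(x^2,xy^2,y^4)$ & 6 & 15\\
$E_5$ & $(x^2+y^3,xy^2)$ & 7 & 15\\
$C_1,C_2,C_3$ & four quadrics in $x,y,z$ & 6 & $13,14,15$\\
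$C_4$ & $(xz,yz,x^2+z^3,y^2+z^3)$ & 7 & 15
\end{tabular}
\end{center}
For $i\le3$, the quadrics of $C_i$ are apolar to a pencil of conics with $4-i$ singular members and no double line. One may take $C_3=(y^2,x^2-yz,xz,z^2)$. All these algebras are positively graded, and the identity component $\Aut^0Q$ is solvable except for $III_{2,2}$.

We need to go two steps further. For a weighted homogeneous germ, let $\nu$ be the sum of the degrees minus the sum of the weights.

\begin{lemma}
\label{table}
Let $h$ be a general member of an irreducible contact-invariant family of mono-germs of codimension at most $17$. Then $h$ has corank at most $1$, or has corank $2$ and non-zero quadratic part, or is equivalent to one of the following, where $q_1,q_2,q_3$ are independent quadrics.
\begin{center}\rm
\begin{tabular}{clcccc}
 & germ & weights & $\nu$ & length & codim.\\ \hline
1 & four independent quadrics, no common zero & $1,1,1$ & 5 & 6 & $\ge13$\\
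2 & three independent cubics, no common zero & $1,1$ & 7 & 7 & $\ge16$\\
3 & $(x^2+z^3,xy,yz,y^2-xz)$ & $6,5,4$ & 27 & 7 & 16\\
4 & $(xz,yz,x^2+z^4,y^2+z^4)$ & $2,2,1$ & 9 & 8 & 17\\
5 & $(xy,xz,yz,z^2+x^3+y^3)$ & $2,2,3$ & 13 & 8 & 17\\
6 & $(q_1,q_2,q_3,0)$, with last degree $4$ & $1,1,1$ & 7 & 8 & 17\\
7 & $(xz,yz,x^2+z^3,y^2+cz^3)$, $c=1,0$ & $3,3,2$ & 14 & 7 & $15,16$\\
8 & $(x^2,xy+z^3,yz,y^2-xz)$ & $5,4,3$ & 22 & 7 & 17\\
9 & $(q_1,q_2,q_3,\mbox{cubic})$ & $1,1,1$ & 6 & 7 & $\ge16$
\end{tabular}
\end{center}
Apart from the {\em nets} of rows $6$ and $9$, only finitely many contact classes occur. In every row the weights on $T^1$ are non-negative, and in row $7$ none of them is $1$.
\end{lemma}
\begin{proof}
Corank $c$ has codimension $c(c+1)+1$, so $c\le3$.

Let $c=2$. A non-degenerate quadric in the span of the quadratic parts gives $I_{a,b}$ or $III_{a,b}$. If they span $x^2$ (codimension $12$), then
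\begin{equation}
\label{square}
h=(x^2+b(y),h_2,h_3),\qquad h_i=\alpha_ixy^2+\beta_iy^3+O(4).
\end{equation}
If $\beta\ne0$ we get $E_1$ or $E_2$. If $\beta=0\neq\alpha$ we get $(x^2+y^i,xy^2,y^j)$ with $3\le i\le\infty$ and $4\le j\le\infty$. The case $\alpha=\beta=0$ has codimension $16$ and gives $(x^2+y^3,y^4,xy^3)$, $(x^2,y^4,xy^3)$ and $(x^2+y^3,y^4,0)$. Vanishing of the quadratic parts has codimension $16$, and dependence or a common zero of the cubics costs $2$ more. This is row 2.

Let $c=3$. Independent quadratic parts have a common zero exactly when the apolar pencil contains a double line. If it does not, we are in row 1. If it does, the classification of pencils gives $(xz,yz,x^2,y^2)$, $(x^2,xy,yz,y^2-xz)$ and $(xy,xz,yz,z^2)$, in codimensions $15$, $16$ and $17$. Modulo these ideals the higher terms are powers of $z$ in the first two cases, and of $x$ and $y$ in the third. Coordinate changes then give $(xz,yz,x^2+a(z),y^2+b(z))$, hence rows 7 and 4; $(x^2+a(z),xy+b(z),yz,y^2-xz)$, hence rows 3 and 8; and row 5. Dependence of the quadratic parts has codimension $16$. A net without base points, or a general net with one, generates a hyperplane in the space of cubics. We get row 6 or row 9 according as the cubic part of the last component lies in it or not.

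A negative weight on $T^1$ comes from a monomial of $Q$ placed in a component of smaller degree. There are none in rows 1, 2 and 9. In the other rows they are removed by vector fields of positive degree. For example, in row 7 they are $xy$ and $z^3$ in the first two components, removed by $z^2\partial_x$, $z^2\partial_y$, $x\partial_z$ and $y\partial_z$. The only terms of weight $1$ are $z^2$ in the same components, removed by $z\partial_x$ and $z\partial_y$.
\end{proof}

\begin{lemma}
\label{adjacent}
If $f$ is a mono-germ with $\tau(Q_0)\ge16$, then $0\in\overline{Z_Q}$ for some $Q$ with $\tau(Q)=15$.
\end{lemma}
\begin{proof}
A planar algebra of length at least $8$ has a quotient of length $8$, and this is a limit of copies of $A_7$ by \cite{br}. This covers the series $A$, $I$ and $III$. Within the locus $\beta=0$ of (\ref{square}), the complement of $E_3$ consists of two hypersurfaces, with general members $E_4$ and $E_5$. The general germ of row 2 deforms to $(x^3-y^3+bx^2,xy^2,x^2y)$, with algebra $E_3\times\C$. In corank $3$ the germ is a limit of $C_4$ if its quadrics have a common zero. Otherwise it is a net or $(y^2,x^2,xz,z^2)$, and is a limit of $C_3$. Adding linear terms reduces higher corank to corank $3$ with a common zero.
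\end{proof}

By \cite{mp}, $F_*\OO$ is the cokernel of a symmetric square matrix $A$. Over the set $L_k$ of points of length $k$, the algebras form a bundle $\QQ$. The kernel of $A$ is $\QQ^*$, and $A$ is non-degenerate modulo its kernel. Its discriminant therefore trivialises $(\det\QQ)^2$. The square roots of this trivialisation define a rank one local system $\ep$ on $L_k$, with monodromy $\pm1$.

\begin{lemma}
\label{symm}
\begin{enumerate}
\item Consider a disc in $\C^N$ which lies in $L_k$ apart from its centre. The monodromy of $\ep$ around it is $(-1)^a$, where $a$ is the length of the torsion of the pull-back of $F_*\OO$.
\item Let $\xi\subseteq V(\zeta)$ vary in a flat family over an irreducible base, with equality generically. Then the locus where $\xi\neq V(\zeta)$ is a hypersurface or empty.
\item Fix $\xi$ with local algebras among $A_j$, $I_{a,b}$, $III_{a,b}$, $E_1$, $E_2$, $E_3$, $E_5$. In $\{\zeta\mid\xi\subseteq V(\zeta)\}$, the system $\ep$ has monodromy $-1$ around each component of this hypersurface. At a general point of a component, either a reduced point is added to $\xi$, or one factor $III_{a,b}$, $E_1$, $E_3$ becomes $I_{a,b}$, $E_2$, $E_5$ respectively.
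\item Near a mono-germ of length $k'$ in rows $1$--$9$, the monodromy of $\ep$ around a $\C^*$-orbit in $L_k$ is $(-1)^{(k'-k)\nu}$.
\end{enumerate}
\end{lemma}
\begin{proof}
In (i) and (ii) the cokernel of $A$ has a locally free quotient of the same rank. By symmetry $A$ is locally congruent to $0\oplus A'$ with $\det A'\not\equiv0$. In (i) this determinant has order $a$, and in (ii) it defines the locus.

(iii) Either $h_\zeta$ has a zero outside $\xi$, which is generically reduced and gives $a=1$, or it fails to generate $I_\xi$ at a point of $\xi$. The latter has codimension one only where $I_\xi$ needs $n+1$ generators. A transverse disc then has the form $(g_1,\dots,g_n,(\lambda+\ell)g_{n+1})$, with general generators $g_i$, a function $\ell$ vanishing at the point, and parameter $\lambda$. Hence $a=\dim I_\xi/(g_1,\dots,g_n)$. The complete intersections $(g_1,\dots,g_n)$ are $I_{a,b}$, $E_2$ and $E_5$, so $a=1$.

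(iv) Locally $F$ is equivalent to a weighted homogeneous germ with non-negative weights. Take a homogeneous basis of the algebra, of degrees $\sigma_i$. The construction of \cite{mp} gives a presentation with $\deg A_{ij}=\nu-\sigma_i-\sigma_j$. It has rank $k'-k$ on $L_k$, so $a\equiv(k'-k)\nu$ modulo $2$ on the closure of an orbit.
\end{proof}

\section{Multiple point spaces}
\label{mps}

Choose a closed Milnor ball $B\subset\C^p$ for $f$ and a much smaller ball $D\subset\C^r$. Fix a Whitney stratification of $B\times D$, adapted to $F$ and to the finitely many subsets used below, whose strata of codimension at most $p$ are the $Z_Q$. Complexes on $B\times D$ will be constructible for it, so $H^*(B\times D;K)$ is the stalk at $0$.

Fix a small $t\neq0$ and put $\zeta_t=(0,(t,0))$. Choose a very small Milnor ball $B'\subset B$ for $f_t$, and then a general $u$ very close to $(t,0)$. Define
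\[
R^j(K)=H^{j-r}(B\times u,B'\times u;K).
\]

\begin{lemma}
\label{morse}
\begin{enumerate}
\item If $K\in\pD^{\le0}$, then $R^j(K)=0$ for $j>0$. This remains true for any general $u\in D$ and any ball in place of $B'$. In particular $R^0$ is right exact on perverse sheaves.
\item If $K$ is perverse, then $H^j(B\times D;K)\to H^j(B\times u;K)$ is bijective for $j<-r$.
\end{enumerate}
\end{lemma}
\begin{proof}
Both parts are standard, see \cite{sch}. For (i), the restriction of $K[-r]$ to $B\times u$ is in $\pD^{\le0}$. Enlarge the small ball to $B$ through strictly convex domains. At a Morse point on a stratum of dimension $i$, the index is at most $i$ and the normal Morse data lie in degrees at most $-i$.

For (ii), restrict $K$ over a general line in $\C^r$. The restriction is in $\pD^{\ge1-r}$. Its vanishing cycles are supported at $0$, as $f$ has an isolated instability. By their t-exactness, the cone of the map lies in degrees at least $-r$. The assertion is independent of the general point $u$.
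\end{proof}

Consider the strict multiple point space
\[
D^k=\{(x_1,\dots,x_k,\zeta)\mid x_1,\dots,x_k\mbox{ are distinct zeros of }h_\zeta\},
\]
a manifold of dimension $N-k$. For a field $\FF$, let $P_k$ be the direct image with proper supports of $\FF_{D^k}[N-k]$ on $\C^N$. Let $\XX$ be the image of $F$.

\begin{lemma}
\label{perverse}
The complex $P_k$ is perverse. The stalkwise Euler characteristics satisfy
\begin{equation}
\label{euler}
\chi(\FF_\XX[N-1])=\sum_{k\ge1}\frac1{k!}\,\chi(P_k).
\end{equation}
\end{lemma}
\begin{proof}
Clearly $P_k\in\pD^{\le0}$. The $k$-fold fibre product of $F$ is defined by $(k-1)N$ equations in a manifold of dimension $k(N-1)$, so its constant sheaf is in $\pD^{\ge N-k}$. It is finite over $\C^N$, and the complement of $D^k$ in it is partitioned into copies of $D^j$ with $j<k$. By induction their direct images lie in $\pD^{\ge N-j}\subset\pD^{\ge N-k}$. Hence $P_k\in\pD^{\ge0}$.

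Formula (\ref{euler}) is the identity $\sum_{k\ge1}(-1)^{k-1}\binom mk=1$ for $m\ge1$. It is the numerical form of the spectral sequence of \cite{gomo}.
\end{proof}

Let $M_k=Z_{\C^k}$, with inclusion $\iota$ into $\C^N$. Its preimage $\widehat M_k\subseteq D^k$ is an $S_k$-cover.

\begin{definition}
A {\em standard sheaf} is $\pH^0(\iota_!\VV[N-k])$, where $\VV$ is a local system on $M_k$ whose pull-back to $\widehat M_k$ is an iterated extension of copies of $\C$ and $\ep$.
\end{definition}

The hypothesis in the next proposition and throughout Section~\ref{zerostables} is
\begin{equation}
\tag{H}
f_t^{-1}(0)=S\quad\mbox{and}\quad\mu_I(f_t)=\mu_I(f)\quad\mbox{for all small }t.
\end{equation}

\begin{proposition}
\label{extend}
Assume {\rm(H)}, and let $K$ be a subquotient of a standard sheaf. Then every class in the image of $R^0(K)\to H^{-r}(B\times u;K)$ extends to $B\times D$.
\end{proposition}
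\begin{proof}
We first show that $R^0$ vanishes on standard sheaves. Take $\FF=\Z/2$. Since $f_t^{-1}(0)=S$, the stalk of $P_k$ at $0$ maps isomorphically to its stalk at $\zeta_t$. By Lemma~\ref{morse}, with (ii) applied at both points, $R^j(P_k)=0$ for $j\neq0$. Integrating (\ref{euler}) gives
\[
\mu_I(f)-\mu_I(f_t)=\sum_k\frac1{k!}\dim R^0(P_k).
\]
Thus $R^0(P_k)=0$ for all $k$.

Let $P_k'$ be the analogue of $P_k$ for $\widehat M_k$. The complement of $\widehat M_k$ in $D^k$ consists of an open copy of $\widehat M_{k+1}$ and a set of dimension at most $N-k-2$. By Lemma~\ref{morse}(i) there is therefore an exact sequence
\[
R^0(P'_{k+1})\to R^0(P'_k)\to R^0(P_k).
\]
Descending induction gives $R^0(P_k')=0$. Both $\C$ and $\ep$ have integral forms with reduction $\Z/2$. Universal coefficients and exact sequences now give $R^0(\iota_!\VV[N-k])=0$, since $\VV$ is a summand of the direct image of its pull-back. Passing to $\pH^0$ does not change $R^0$.

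Now let $\CC$ be standard and $K'\subseteq\CC$. The connecting map $R^{-1}(\CC/K')\to R^0(K')$ is onto. So the classes in question for $K'$ come from $H^{-r-1}(B\times u;\CC/K')$, and they extend by Lemma~\ref{morse}(ii). The statement passes to quotients of $K'$ because $R^0$ is right exact.
\end{proof}

\section{Perverse sheaves on the space of algebras}
\label{algebras}

The commutative algebra structures on $\C^k$ form an affine scheme with an action of $G=GL_k$, and the frame bundle of the tautological bundle on $\Hilb^k(\C^n)$ is smooth over it \cite{po1}. The discriminant $\Delta$ is a semi-invariant of character $\det^{-2}$, and $U=\{\Delta\ne0\}$ is the orbit $G/S_k$. Let $G_1$ be the subgroup $\det^2=1$, let $\gl$ be the Lie algebra of $G$, and put $d=k^2$.

Let $X$ be the set of points of $\overline U$ at which the scheme is smooth. It contains every $Q_\zeta$ of length $k$ whose zeros have corank at most $3$. Indeed, planar algebras and almost complete intersections in three variables are smooth points of the Hilbert scheme lying on the smoothable component; see \cite[\S1]{jrs} and its references. Let $X_0\subseteq X$ be the open set of products of nice algebras.

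\begin{theorem}
\label{subq}
Let $X'\subseteq X$ be a non-empty invariant open set, and $j:U\to X'$ the inclusion. Let $K$ be a $G$-equivariant perverse sheaf on $X'$ with no non-zero quotient supported outside $X_0$. Then $K$ is a $G_1$-equivariant subquotient of $j_!(\VV\otimes\Delta^*{\cal J})[d]$, for some representation $\VV$ of $S_k$ and some unipotent local system $\cal J$ on $\C^*$.
\end{theorem}

We first give the consequences. Let $L=\{\zeta\in L_k\mid Q_\zeta\in X'\}$. The trivialisation of $(\det\QQ)^2$ gives a $G_1$-bundle of frames over $L$, which is smooth over $X'$. So there is an exact pull-back functor $K\mapsto K_L$ from $G_1$-equivariant perverse sheaves to perverse sheaves on $L$. The manifold $L$ is closed in the complement $\Omega$ of an analytic subset of $\C^N$.

\begin{corollary}
\label{transfer}
\begin{enumerate}
\item For $K$ as in the theorem, each of $K_L$ and $K_L\otimes\ep$ is a quotient of $K'|_\Omega$ for some subobject $K'$ of a standard sheaf.
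\item If $Q$ is a product of nice algebras, then the conormal bundle of $Z_Q$ lies in the microsupport $SS(\C_\XX)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(i) The pull-back of the sheaf in the theorem, with or without the twist, is $\CC|_\Omega$ for a standard $\CC$. A subobject of $\CC|_\Omega$ extends: take the image in $\CC$ of its perverse extension by zero.

(ii) Apply the theorem to the intersection complex of the orbit of $Q$. As $\cal J$ is unipotent, the intersection complex of $Z_Q$ is locally a composition factor of $P_k$, with $\FF=\C$. By (\ref{euler}), the characteristic cycle of $\C_\XX[N-1]$ is a positive combination of the effective cycles of the $P_k$.
\end{proof}

The proof of the theorem combines the induced modules used in \cite{lw} with a Koszul argument familiar from free divisors \cite{cn}.

\begin{lproof}{of Theorem \ref{subq}}
By duality and the Riemann--Hilbert correspondence, we may consider instead an equivariant holonomic $\DD$-module $\cal N$ with no non-zero submodule supported outside $X_0$, and replace $j_!$ by $j_*$. Since $X'$ is quasi-affine, $\cal N$ is generated by a finite-dimensional $G$-stable space $V$ of sections. Put
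\[
{\cal M}=\DD[s]\otimes_{U\gl[s]}V[s]\Delta^s .
\]
Here $\theta\in\gl$ acts on the symbol $\Delta^s$ by $s\chi(\theta)$, where $\chi(\theta)=\theta(\Delta)/\Delta$ is a non-zero multiple of the trace. Then $\cal N$ is a quotient of ${\cal M}/s{\cal M}$.

Give $s$ order $1$. On $T^*X_0\times\C$ consider the $d$ symbols $\sigma(\theta)-s\chi(\theta)$, for $\theta$ in a basis of $\gl$, together with $\Delta$. Every non-reduced algebra in $X_0$ has a derivation with non-zero trace, given by its grading. Hence $s=0$ on the common zero set of these $d+1$ functions. That set is therefore a finite union of conormal bundles of orbits, of dimension $d$, and the functions form a regular sequence.

It follows that over $X_0$ the Chevalley--Eilenberg complex for $\cal M$ has an exact Koszul complex as its associated graded, and that $\Delta$ is a non-zero-divisor on ${\rm gr}\,\cal M$. So the $\Delta$-torsion of $\cal M$ is supported outside $X_0$, and maps to zero in $\cal N$. Thus $\cal N$ is a quotient of ${\cal M}_0/s{\cal M}_0$, where
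\[
{\cal M}_i=\DD[s]\,V\Delta^{s-i}\subseteq{\cal M}_\infty={\cal M}[\Delta^{-1}].
\]

By Bernstein's functional equation there is a non-zero polynomial $b$ such that $b(s-i)$ kills ${\cal M}_i/{\cal M}_{i-1}$. Since $b(-i)\neq0$ for large $i$, the $s$-power torsion of ${\cal M}_\infty/{\cal M}_0$ is killed by a fixed power of $s$. Hence ${\cal M}_0\cap s^m{\cal M}_\infty\subseteq s{\cal M}_0$ for large $m$. Therefore $\cal N$ is a subquotient of ${\cal M}_\infty/s^m{\cal M}_\infty$. This is the direct image from $U$ of a $G$-equivariant connection tensored with $\Delta^s\C[s]/(s^m)$. The whole construction is $G_1$-equivariant.
\end{lproof}

\section{Constancy of the $0$-stables}
\label{zerostables}

Let $\tau(Q)=p$, and let $W$ be an irreducible component at $0$ of $\overline{Z_Q}$. We call $W$ a {\em $0$-stable component of type $Q$}. It is finite and surjective over $D$. We call it {\em outer} if its fibre over $(t,0)$ has a point other than $\zeta_t$. A component which is not outer contains $\zeta_t$.

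\begin{theorem}
\label{noouter}
If $f$ is unstable and {\rm(H)} holds, then no $0$-stable component is outer.
\end{theorem}

For the rest of the section we assume these hypotheses and suppose that $W$ is outer. Put $k=\dim Q$, $Z=W\cap Z_Q$ and $\partial W=W\setminus Z$. Since $B'$ is small, $Z$ has a point $\zeta_*$ in $(B\setminus B')\times u$.

\begin{lemma}
\label{constraints}
\begin{enumerate}
\item The map $W\to D$ is an isomorphism, and $\ep$ is trivial on $Z$.
\item A general point of a divisor in $\partial W$ has length greater than $k$.
\item No point of $\partial W$ of length $k$ has its algebra in an invariant open subset of $X$ with finitely many orbits.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Let $\eta=\C$ or $\ep$. The intersection complex of $W$ with coefficients $\eta$ is a subquotient of a standard sheaf, by Corollary~\ref{transfer}. Apply Proposition~\ref{extend} to a class supported at $\zeta_*$. We obtain a section of $\eta$ on the connected manifold $Z$ which is non-zero at $\zeta_*$ and zero at all other points over $u$. So $\eta$ is trivial and $W\to D$ has degree one.

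For (ii) and (iii), let $\zeta$ be an offending point. In (ii) it lies in codimension at most $16$, so in both cases $Q_\zeta\in X$. Let $O\subset X_0$ be the orbit of $Q$, of dimension $m$. It suffices to find an equivariant perverse sheaf $K$, on an invariant neighbourhood of $Q_\zeta$, with two properties:
\begin{itemize}
\item near $O$ it has $\C_O[m]$ as a quotient;
\item every class in the stalk $H^{-m}(K)$ at $Q_\zeta$ induces the zero function on the nearby part of $O$.
\end{itemize}
Indeed, both properties pass to the smallest subobject which agrees with $K$ on $X_0$, and Corollary~\ref{transfer} gives a $K'$ for this subobject. On $B\times u$, the skyscraper at $\zeta_*$ is a perverse quotient of $K'[-r]$. By right exactness, some class in $R^0(K')$ has non-zero image in it. This class extends to $B\times D$ and induces a non-zero constant function on $Z$, contrary to the second property.

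For (ii), take the perverse extension by zero of $\C_O[m]$. At a general point of a boundary divisor it is the ordinary extension by zero, and its stalk vanishes.

For (iii), choose a non-zero finite-dimensional $G$-stable space $V$ of $m$-forms on $O$ such that all the functions $\omega(\theta_1,\dots,\theta_m)$, with $\omega\in V$ and $\theta_i\in\gl$, tend to zero at the boundary of $O$. Such a space exists: $O$ is quasi-affine, and we may multiply by a high power of the ideal of the boundary. As there are finitely many orbits, the right module $V\otimes_{U\gl}\DD$ is regular holonomic and the symbols $\sigma(\theta)$ form a regular sequence. Its de Rham complex $K$ is therefore $V\otimes\Lambda^{-\bullet}\gl\otimes\OO$. Contraction maps $K$ to $\Omega_O^\bullet[m]$. Near $O$ this comes from a non-zero map to a simple module, so it is an epimorphism. A cycle of degree $-m$ near $Q_\zeta$ gives a locally constant function on $O$ which tends to zero at $Q_\zeta$, and so vanishes.
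\end{proof}

By (i), $W$ is smooth and transverse to the fibres of $\pi$. So all points of $Z$ are $0$-stable, and $0\in\partial W$ because $f$ is unstable.

\begin{lemma}
\label{codim}
Every component of $\partial W$ has codimension at most $2$ in $W$.
\end{lemma}
\begin{proof}
Otherwise, replace $W$ by a polydisc in which $\partial W$ is a linear subspace of codimension at least $3$. Then $Z$ is simply connected and $H^1(Z,\OO)=H^1(Z,\OO^*)=0$. So any principal bundle on $Z$, under a linear algebraic group with solvable identity component, is trivial. The points $x_i$ of the fibres over $Z$ extend holomorphically to $W$.

Along $Z$, the high-order multi-jets of $f_u$ at the $x_i$ lie in one orbit $\AA/H$ of the jet group. The reductive part of $H^0$ agrees, up to a torus, with that of $\Aut^0Q$; see \cite{rim}. Thus $H^0$ is solvable, except for a factor $GL_2$ acting on the kernel $\kappa$ of the differential at each point of type $III_{2,2}$.

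We claim that each bundle $\kappa$ is trivial. It extends to the graph $W'$ of the meromorphic map from $W$ to the Grassmannian. Its Pl\"ucker coordinates, with common factors removed, give a holomorphic vector $v$ on $W$. This is non-zero on $Z$ and is a section of $\det\kappa$ on $W'$. Over $Z$, $0$-stability identifies $\C^p$ with the sum of the spaces $T^1$ at the $x_i$. The projectors extend over $W$, so the summand of our point extends to a trivial sub-bundle $\cal T$ of rank $7$. Consider
\begin{align*}
\C^n\oplus\Hom(\kappa,\C^n/\kappa)\oplus{\cal T}&\to\C^p\oplus\Hom(\kappa,\C^p),\\
(\alpha,\beta,\gamma)&\mapsto\big(dh(\alpha)+\gamma,\ d^2h(\alpha,\cdot)+dh\circ\beta\big).
\end{align*}
This is invertible over $Z$, where the first two summands have cokernel $T^1$. Its determinant is a section of $(\det\kappa)^{n-p}=(\det\kappa)^{-1}$ on $W'$. The product with $v$ is a holomorphic function on $W$ without zeros on $Z$, hence without zeros. So $v$ never vanishes, $\kappa$ extends to $W$, and the claim follows.

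The map $Z\to\AA/H$ now lifts to the affine variety $\AA$, and the lift extends over $W$. So the multi-jets at the $x_i$ remain in the orbit along $\partial W$. In particular the $x_i$ remain distinct. A point of $\partial W$ must therefore lie on a further branch of $F$. But this branch meets $W$ in a divisor, a contradiction.
\end{proof}

Let $\widetilde W$ be the closure in $\II$ of $\{(V(\zeta),\zeta)\mid\zeta\in Z\}$. It is a projective modification of $W$. Since $\II$ is smooth over the Hilbert scheme, we have
\begin{equation}
\label{move}
(\xi,\zeta)\in\widetilde W,\quad\zeta'\mbox{ near }\zeta,\quad\xi\subseteq V(\zeta')\quad\Longrightarrow\quad(\xi,\zeta')\in\widetilde W.
\end{equation}
If $I_\xi$ is locally generated by $p$ elements, then $V(\zeta')=\xi$ for general such $\zeta'$.

\begin{proposition}
\label{most}
The type of an outer component is $E_4$ or $C_3$.
\end{proposition}
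\begin{proof}
Suppose not, and let $\zeta$ be a general point of a component of $\partial W$, of codimension $e\le2$. Near $\zeta$, the stable map $F$ and the manifold $W$ are products over the points of $V(\zeta)$, and just one factor of $W$ has a boundary. We pass to this factor. Thus $Q'=Q_\zeta$ is local, of length $k'$, while $Q$ is replaced by a factor of itself, possibly zero. Still $Q\ne E_4,C_3$, since these have $\tau=15$. The germ $h_\zeta$ is general in a family of codimension $\tau(Q)+e\le17$, so Lemma~\ref{table} applies.

\medskip\noindent{\em Case 1: $k'=k$.}
By Lemma~\ref{constraints}, $e=2$ and $Q'$ is a net. Locally $Z\simeq S^3$. The bundle of algebras $\QQ$ is defined on all of $W$, and its idempotents extend from $Z$, so $Q$ is local. The possibilities are $Q=A_7$ in row 6, and
\[
Q=I_{2,5},\ I_{3,4},\ E_5,\ C_4,\ III_{2,6},\ III_{3,5},\ III_{4,4}
\]
in row 9.

The grading of $Q'$ gives a circle action, and $H^2_{S^1}(Z)=H^2_{S^1}(W)=\Z$. So the equivariant first Chern class is a homomorphism $c$ from the characters of $\Aut^0Q$ to $\Z$. For a line bundle which extends over $W$, it is the weight at $\zeta$. Hence $c(\det Q)$ is $12$ in row 6 and $9$ in row 9.

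For $A_7$, $I_{2,5}$, $I_{3,4}$, $E_5$ and $C_4$ the character group is cyclic, and $\det Q$ is $28$, $35$, $42$, $28$ and $24$ times a generator. These are excluded. For $III_{a,b}$, let $\alpha,\beta\in\Z$ be the values of $c$ on the characters of $x$ and $y$. The components of $h$ form a basis of $I/{\mathfrak m}I$, where $I$ is the ideal of the fibre. So $\det Q$ and $\det(I/{\mathfrak m}I)\otimes\det({\mathfrak m}/{\mathfrak m}^2)^{-1}$ give
\[
\tbinom a2\alpha+\tbinom b2\beta=9,\qquad a\alpha+b\beta=\nu=6 .
\]
There is no integer solution for $(a,b)=(2,6)$, $(3,5)$ or $(4,4)$.

\medskip\noindent{\em Case 2: $k'>k$.}
Choose $(\xi,\zeta)\in\widetilde W$. If $I_\xi$ has at most $p$ generators, then $\xi$ has type $Q$. This follows from (\ref{move}), because all nearby points of $\partial W$ have length $k'$.

Suppose $Q'$ is not in rows 1--9. Then $\xi$ is planar, with an equation of order at most $2$, so its planar ideal has at most three generators. Hence $\xi$ has type $Q$. By (\ref{move}) and Lemma~\ref{symm}(iii), $\ep$ is non-trivial on $Z$, a contradiction.

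So $Q'$ is in the table. The list of nice algebras shows that every product $Q\neq E_4,C_3$ with $\tau(Q)\le15$ has $\tau(Q)\le2k+2$. Every row has codimension at least $2k'+1$. Hence $k'=k+1$, and the codimension is at most $2k'+2$. Lemma~\ref{symm}(iv) excludes rows 1--6, where $\nu$ is odd. There remain row 7 and the general net of row 9.

In row 7, the graded $7\times7$ matrix $A$ has rank one on $Z$. As $W$ is smooth, $A=\alpha vv^T$ on $W$, where the entries of $v$ have no common factor. Since $\ep$ is trivial, Lemma~\ref{symm}(i) shows that $\alpha$ is a square, so we may take $\alpha=1$. The socle of $Q'$ is spanned by $xy$ and $z^3$, of degree $6$. The corresponding diagonal entries of $A$ have weight $14-12=2$, so the corresponding entries of $v$ have weight $1$. They vanish by the last statement of Lemma~\ref{table}. Now $v$ spans the kernel of $\C^7\to Q_{\zeta'}$ for $\zeta'\in Z$. In the limit, the kernel of $Q'\to\OO_\xi$ is a line with zero socle coordinates. But it is an ideal of length one, so it lies in the socle. This is a contradiction.

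For the general net, the discriminant of the apolar net is a smooth cubic $\Gamma$. Quotients of length $6$ correspond to lines in the plane of $\Gamma$. They have type $C_1$, $C_2$ or $C_3$ according as the line is transverse, simply tangent or inflectional. So $\xi$ has type $Q$, and $Q=C_2$ since $\tau(Q)\ge14$. In the corank $3$ locus, the normal coordinate to the nets is the fourth quadric modulo the other three, and this is the equation of the line. Thus $W$ is a family of cones over the dual sextic of $\Gamma$. This contradicts its smoothness.
\end{proof}

It remains to treat $n=14$ and $Q=E_4$ or $C_3$, for which $k=6$ and $\dim\Der Q=9$.

\begin{lemma}
\label{special}
Let $Q=E_4$ or $C_3$, and let $(\xi,\zeta)\in\widetilde W$ with $\zeta\in\partial W$. Then $\xi$ has type $Q$, and $h_\zeta$ has no other zero. If $Q=E_4$, then $h_\zeta$ has corank $2$, and $\xi$ is the only subscheme of $V(\zeta)$ of type $E_4$. If $Q=C_3$, then $h_\zeta$ has corank $3$, and its quadratic parts span a net without base points.
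\end{lemma}
\begin{proof}
Suppose first that $\xi$ has type $Q$. A zero outside $\xi$ could be made reduced by (\ref{move}), and would give monodromy $-1$ for $\ep$. So there is none.

Choose weighted coordinates in which all generators of $I_\xi$ have the same degree. For $E_4$, give $x,y$ weights $2,1$ and the other coordinates weight $4$. For $C_3$, give $x,y,z$ weight $1$ and the others weight $2$. The parts of $h_\zeta$ of this degree have no common zero except $0$. Otherwise, along the orbit of such a zero, $h_\zeta$ would vanish to higher order than some generator $g$ of $I_\xi$, and subtracting small multiples of $g$ would create a zero outside $\xi$. As these parts do not generate $I_\xi$, they span a space of dimension $n$.

This gives the stated coranks and the statement for $C_3$. For $E_4$ it shows that the quadratic parts span $x^2$. A subscheme of type $E_4$ has planar ideal $J^2$, with $J$ of colength $2$, so necessarily $J=(x,y^2)$.

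Such pairs $(\xi,\zeta)$ form a hypersurface in $\widetilde W$. The map $\widetilde W\to W$ is finite at its general points: for $E_4$ by uniqueness, and for $C_3$ because a smooth cubic has finitely many flexes.

Now suppose that $\xi$ does not have type $Q$. It is local of length $6$, and its orbit has codimension $\dim\Der\OO_\xi-9$ in the closure of the orbit of $Q$. There are finitely many algebras of length $6$, listed in \cite{po2}. Counting derivations in that list, the local ones with $\dim\Der=10$ are
\[
(x,y)^3,\qquad(x^2,xy,yz,y^2-xz,z^3),
\]
and those with $\dim\Der=11$ are the Gorenstein algebra with Hilbert function $(1,4,1)$ and
\begin{equation}
\label{eleven}
(x^2,xy,y^2,z^2),\qquad(xy,xz,yz,z^2,x^3,y^3),\qquad(x^2,xy,y^2,xz,yz,z^4).
\end{equation}

If $\dim\Der=10$, then (\ref{move}) gives a point of $W$ in row 2 or row 3. This contradicts Lemma~\ref{symm}(iv). So $\widetilde W\to W$ contracts no divisor, and it is an isomorphism because $W$ is smooth. The locus in $W$ where $\xi$ does not have type $Q$ has no component of codimension $3$ or more, by the lifting argument of Lemma~\ref{codim} applied to $G/\Aut Q$. We may therefore assume that $\dim\Der\OO_\xi=11$.

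The Gorenstein algebra is not a limit of $Q$, which is not Gorenstein. The first algebra in (\ref{eleven}) is excluded by (\ref{move}) and Lemma~\ref{constraints}(iii). For the other two, note that the relevant branch of the orbit closure in the Hilbert scheme is smooth, since $\widetilde W$ is. The connected reductive part of $\Aut\OO_\xi$ acts linearly on a slice $(\C^2,0)$ in this branch, whose non-zero points have type $Q$. A point on a weight axis is fixed by a two-dimensional subtorus of the diagonal torus, and this is a maximal torus of $\Aut Q$. Its weights on the maximal ideal are
\[
\{\beta,2\beta,3\beta,\alpha,\alpha+\beta\}\mbox{ for }E_4,\qquad
\{\alpha,2\alpha,\beta,2\alpha-\beta,\alpha+\beta\}\mbox{ for }C_3,
\]
with $\alpha,\beta$ independent. They must be the restrictions of $\{a,2a,b,2b,c\}$ or $\{a,b,c,2c,3c\}$ respectively, where $a,b,c$ are the weights of $x,y,z$.

The first pattern fits neither set. The second forces $Q=E_4$, and makes the weight of the axis an integer multiple of $a-b\pm c$. In that case $SL_2$ acts on $x,y$. It acts non-trivially on the slice, since $\Aut^0Q$ is solvable. So the slice is the standard representation, whose weights pair with the coroot to $\pm1$. But $a-b\pm c$ pairs to $2$, a contradiction.
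\end{proof}

\begin{lproof}{of Theorem \ref{noouter}}
By Proposition~\ref{most} we may assume $Q=E_4$ or $C_3$, and every $0$-stable component of another type contains $\zeta_t$. We show that $\zeta_t\in W$. This is impossible for an outer component of degree one. Choose $(\xi,0)\in\widetilde W$. By Lemma~\ref{special} and (H), both $h_0$ and $h_{\zeta_t}$ have a single zero.

Deform $\xi$ to $\xi_b$, given by
\[
(x,y^2-b)^2\mbox{ for }E_4,\qquad(y^2-bz,x^2-yz,xz,z^2)\mbox{ for }C_3.
\]
For $b\ne0$ these have types $III_{2,2}\times III_{2,2}$ and $E_3$. In the manifold $\{(b,\zeta)\mid\xi_b\subseteq V(\zeta)\}$, the hypersurface of Lemma~\ref{symm}(ii) passes through $(0,0)$ and does not contain $\{b=0\}$. By Lemma~\ref{symm}(iii), there is therefore a $0$-stable component of type
\[
III_{2,2}\times III_{2,2}\times\C\ \mbox{ or }\ III_{2,2}\times I_{2,2}\quad\mbox{for }E_4,
\qquad E_3\times\C\ \mbox{ or }\ E_5\quad\mbox{for }C_3.
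\]
This component contains $\zeta_t$.

Let $Q=E_4$. Then $h_{\zeta_t}$ is a limit of maps with two zeros of corank $2$, which merge in the limit. As $h_0$ has corank $2$, we may work in two variables. The ideal ${\mathfrak m}_1^2\cap{\mathfrak m}_2^2=({\mathfrak m}_1\cap{\mathfrak m}_2)^2$ of the two zeros tends to $J^2$, with $J$ of colength $2$. So $V(\zeta_t)$ contains a subscheme $\xi(t)$ of type $E_4$. As $t\to0$, any limit of $\xi(t)$ again has the form $J^2$, so it equals $\xi$ by Lemma~\ref{special}. The pairs in $\II$ whose subscheme has type $E_4$ form a manifold, which coincides with $\widetilde W$ near $(\xi,0)$. Hence $\zeta_t\in W$.

Let $Q=C_3$. Then $\zeta_t$ has length at least $7$. Near $0$, the corank $3$ points with dependent quadrics form an irreducible set of codimension $16$. By Lemma~\ref{special} it contains the hypersurface $\partial W$ of $W$, so it equals $\partial W$. Independent quadrics without a common zero give length $6$. So it suffices to show that $\zeta_t$ has corank $3$.

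Let $\Sigma$ be the component of $\overline{Z_{C_2}}$ containing $\partial W$. Its intersection complex $K$ is a subquotient of a standard sheaf. Suppose $\zeta_t\notin\Sigma$. Then $\Sigma$ misses $B'\times u$, so every class in $H^{-r}(B\times u;K)$ extends to $B\times D$, by Proposition~\ref{extend}. The same then holds for every general $u\in D$. Take a general $\zeta=(Y,u_0)\in\partial W$, a small ball $B''$ about $Y$, and $u$ near $u_0$. By Lemma~\ref{morse}(i), the map
\[
H^{-r}(K)_\zeta\to H^{-r}(B''\times u;K)
\]
is onto.

As in the proof of Proposition~\ref{most}, near $\zeta$ the normalisation of $\Sigma$ is a family of cones over elliptic curves of degree $6$. So the first group is $H^1$ of an elliptic curve, of dimension $2$. The normalisation is Cohen--Macaulay, and the fibre of $\pi$ in it is a reduced curve of multiplicity at least $6$. The second group is $H^1$ of a smoothing of this curve. By \cite{bg} its dimension is the Milnor number of the curve, which is at least its $\delta$-invariant, and hence at least $5$. This contradiction shows that $\zeta_t\in\Sigma$, so $\zeta_t$ has corank $3$.
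\end{lproof}

\section{Constant $\mu_I$ and excellence}
\label{unfoldings}

\begin{definition}[\cite{polar,houston}]
\label{excdef}
An origin-preserving one-parameter unfolding $f_t$ is {\em excellent} if it has a finite representative over $B\times T$, with $B$ a ball and $T$ a disc, such that for every $t\in T$:
\begin{enumerate}
\item $f_t^{-1}(0)=S$;
\item $f_t$ is stable over $B\setminus0$;
\item $f_t$ has no $0$-stable point in $B\setminus0$.
\end{enumerate}
\end{definition}

\begin{theorem}
\label{main}
Let $f:(\C^n,S)\to(\C^{n+1},0)$, $n\le14$, be an unstable finitely $\AA$-determined multi-germ of any corank. Let $f_t$ be an origin-preserving one-parameter unfolding. If the image Milnor number of the germ of $f_t$ at $S$ is constant, then the unfolding is excellent.
\end{theorem}

We use the conservation of $\mu_I$ \cite[Theorem 2.6]{gn1}: for every small $u$, the image $\XX_u$ of $f_u$ in $B$ is homotopy equivalent to a wedge of $n$-spheres, and
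\begin{equation}
\label{cons}
\mu_I(f)=b_n(\XX_u)+\sum_Y\mu_I(f_u;Y).
\end{equation}
Call a complex {\em characteristic} if its microsupport at $0$ contains a covector $\pi^*\lambda$ with $\lambda\ne0$. If $\C_\XX$ is not characteristic, then $R\pi_*\C_\XX$ is constant, so $\mu_I(f)=0$.

\begin{lemma}
\label{char}
Let $f'$ consist of some of the branches of $f$, possibly none, and let $\XX'\subseteq\XX$ be the corresponding image. Then $\mu_I(f')\le\mu_I(f)$. If equality holds, then $\C_{\XX\setminus\XX'}$ is not characteristic.
\end{lemma}
\begin{proof}
The Stein pair $(\XX_u,\XX'_u)$ has no homology above degree $n$, so $H_n(\XX'_u)$ injects into $H_n(\XX_u)$. This gives the inequality, for $f$ and for every germ of $f_u$. If equality holds, then (\ref{cons}) gives $b_n(\XX_u')=b_n(\XX_u)$ for all $u$. Hence $R\pi_*\C_{\XX\setminus\XX'}$ is constant.

The vanishing cycles of $\C_{\XX\setminus\XX'}$ along $\lambda\circ\pi$ thus have zero direct image. They are supported on the unstable points, which are finite over $D$, so they vanish. By \cite[Theorem 3.4]{massey}, their support is the set of points of $\{\lambda\circ\pi=0\}$ at which $\pi^*\lambda$ lies in the microsupport.
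\end{proof}

The next statement is the main theorem of \cite{gn2}. The results above give an independent proof.

\begin{proposition}
\label{weak}
If $f$ is unstable, then $\mu_I(f)>0$.
\end{proposition}
\begin{proof}
Suppose that $\mu_I(f)=0$. By Lemma~\ref{char} we may assume that every proper subset of the branches is stable, and $\C_\XX$ is not characteristic. Corollary~\ref{transfer}(ii) then shows that $\pi$ is a submersion on every $Z_Q$ with $Q$ a product of nice algebras. As $f$ is unstable, $Q_0$ is not such a product. Stable branches have nice algebras, so $f$ is a mono-germ with $\tau(Q_0)\ge16$.

Lemma~\ref{adjacent} gives a stratum $Z_Q$ of codimension $15$ adjacent to $0$. Since $\pi$ is a submersion on it, $p=15$ and there is a $0$-stable component. Take $f_t(x)=f(x+tv)-f(tv)$ with $v$ general. Then $Q_{\zeta_t}=\C$ and (H) holds, and the component is outer. This contradicts Theorem~\ref{noouter}.
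\end{proof}

\begin{lproof}{of Theorem \ref{main}}
By (\ref{cons}) and Lemma~\ref{char}, $\mu_I(f_t;Y)=0$ for $Y\neq0$. So condition (ii) follows from Proposition~\ref{weak}. For the same reason, the germ of $f_t$ along the whole of $f_t^{-1}(0)$ has the same image Milnor number as its germ at $S$, and this number is positive.

Suppose that $f_t^{-1}(0)\ne S$. Work at $\zeta_t$. Let $\XX'$ be the image of the branches at $S$, and $\XX''$ the image of the others. Then $\C_{\XX'}$ is characteristic, and hence so is $\C_{\C^N\setminus\XX'}$. Since $F$ is stable,
\[
\C_{\XX\setminus\XX'}=\C_{\C^N\setminus\XX'}\otimes\C_{\XX''}
\]
is an external product in suitable coordinates. Its microsupport at $\zeta_t$ therefore contains that of the first factor. This contradicts Lemma~\ref{char}, and proves (i).

Now (H) holds. A $0$-stable point of $f_t$ in $B\setminus0$ would lie on an outer component, so Theorem~\ref{noouter} gives (iii).
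\end{lproof}

For $n\ge15$ a stabilisation need not exist. One then defines $\mu_I$ by a topologically stable perturbation, as in \cite[\S2]{gn1}.

\begin{proposition}
\label{sharp}
The statement of Theorem~\ref{main} fails for every $n\ge15$.
\end{proposition}
\begin{proof}
A general net in row 9 has one modulus $\lambda$. Its minimal stable unfolding is a family of germs $g_\lambda:(\C^{15},0)\to(\C^{16},0)$. Near a general value $\lambda_0$, the $\lambda$-axis is a stratum of the canonical Whitney stratification, and the other strata are contact classes.

Let $w\in\C^{n-15}$. Let $f$ consist of the branch $(x,w)\mapsto(g_{\lambda_0+\sum w_i}(x),w)$ and the inclusions of the hyperplanes $w_i=0$. This multi-germ is transverse to the canonical stratification, so it is topologically stable and $\mu_I(f)=0$. It is stable away from $0$, because $\sum w_i$ is a submersion on every non-zero coordinate subspace. It is unstable at $0$, where $\tau=p+1$.

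Replace $g_\lambda(x)$ by $g_\lambda(x+tv)-g_{\lambda_0}(tv)$, with $v$ general. For $t\neq0$ the germ at $S$ is a normal crossing, so $\mu_I$ is constant. But the instability has moved away from the origin.
\end{proof}

\section{Concluding remarks}

\begin{remark}
The hypothesis that $f$ is unstable is needed even in corank $1$. For the cross-cap, the family $f(x+tv)-f(tv)$ has $\mu_I=0$ throughout, and its $0$-stable point leaves the origin.
\end{remark}

\begin{remark}
The equality $p=n+1$ enters through the symmetric matrix $A$. It trivialises $(\det\QQ)^2$, and so allows Theorem~\ref{subq} to be transferred to the target. We obtain no result for $p>n+1$, where by \cite{gc} the conjecture already needs modification in corank $1$.
\end{remark}

\begin{remark}
Theorem~\ref{main} shows that $\mu_I$ controls the number of $0$-stable points of each type in a stable perturbation. We have not addressed the stronger question of whether a $\mu_I$-constant family is topologically trivial.
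\end{remark}

\end{document}
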